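\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\bad}{bad}
\title{On shape regularity in the mean of tetrahedra\\ under longest-edge bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Longest-edge (LE) bisection of tetrahedra was recently shown to admit degenerating branches. We prove that it is nevertheless shape regular in the mean, for every initial tetrahedron and every choice among equally long edges. The average of $h_T^2/|T|^{2/3}$ over the $k$th refinement level is bounded by an absolute constant plus an exponentially decaying contribution of the initial shape. Thus the optimal diameter decay $2^{-k/3}$ suggested by Stynes in 1983, which fails for the worst element, holds in mean square. For both the classical and the conforming algorithm, the elements with $|T|/h_T^3<\tau$ eventually occupy a volume fraction of at most $c\tau^{2/3}$, where $c$ does not depend on the initial mesh. The limit points of all degenerating branches form a set of Hausdorff dimension less than three. We also prove that the finite element method converges on every family of conforming tetrahedral partitions generated by LE bisections with mesh size tending to zero, without any angle condition. The proofs rest on one explicit functional of the edge lengths and do not use computer assistance.
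\end{abstract}

\section{Introduction}
Longest-edge bisection has been used for tetrahedral mesh refinement for more than thirty years, on the strength of experiments in which it behaved well. In 2026, Korotov~\cite{K1,K2} and Adiprasito, Kalmanovich and Solomon~\cite{AKS} showed that it can produce arbitrarily flat tetrahedra. Their examples concern a single branch of the refinement tree, and they leave two questions open. Can degeneration take over a substantial part of the domain? Does the finite element method converge on the resulting meshes? The first question, on the volume distribution of element quality, is posed in~\cite[Section~10.2]{K2}.

We answer both for arbitrary initial meshes. Very poor elements occupy a uniformly small part of the volume, and after an initial phase the bound no longer depends on the quality of the starting mesh. The finite element method converges, with an algebraic rate for smooth solutions.

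\subsection{Historical background}
The planar theory is well developed. Rosenberg and Stenger~\cite{RS} bounded the angles of all descendants of a triangle from below. Stynes~\cite{Stynes} and Adler~\cite{Adler} proved that only finitely many similarity classes occur. Stynes also showed that the area concentrates on a distinguished set of shapes, and Kalmanovich and Solomon~\cite{KS} showed that it does so exponentially fast.

For tetrahedra, Kearfott~\cite{Kearfott} proved in 1978 that the diameters at level $k$ are $O((\sqrt3/2)^{k/3})$. In 1983, Stynes asked whether $\sqrt3/2$ can be replaced by the optimal factor $1/2$; see the account in~\cite[Section~1.1]{K2}. Rivara and Levin~\cite{RL} conjectured non-degeneracy in 1992, and observed that refinement tends to improve distorted tetrahedra. Hannukainen, Korotov and K\v r\'i\v zek~\cite{HKK} reported regular behavior of the conforming algorithm in numerical tests. Regularity has been proved for special initial shapes, such as the nearly equilateral family in~\cite{TSP}.

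\subsection{Related results and scope}
The branch constructed in~\cite{K1} refutes both the Rivara--Levin conjecture and the estimate suggested by Stynes. It violates the minimum and maximum angle conditions and occurs in conforming meshes~\cite{K2}. The paper~\cite{AKS} gives degenerating branches with uniquely longest edges, and an open set of tetrahedra that generate infinitely many similarity classes. The planar arguments based on finiteness are therefore unavailable. Higher-dimensional examples appear in~\cite{AKS,KK}.

To our knowledge, the only previous quality bounds valid for all tetrahedra are those derived from diameter decay, as in~\cite[Proposition~2]{K2}. They allow every element to deteriorate exponentially with the level. The classical sufficient conditions for finite element convergence~\cite{Ciarlet,Krizek} fail on the meshes of~\cite{K2}. These conditions are not necessary~\cite{HKK12}, but without them the method can diverge~\cite{Oswald}.

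We use the standard drift method for Markov chains~\cite{MT}, in the form in which Eskin and Margulis~\cite{EM} used it to exclude escape of mass. Averaged improvement of shape also underlies the analysis of greedy triangle bisection by Cohen and Mirebeau~\cite{CM}. As in~\cite{AKS}, we work with squared edge lengths and regard flat tetrahedra as the boundary of the shape space. The new ingredient is an explicit functional, together with a proof that on the whole of this boundary it contracts on average faster than volume would permit in the interior.

Section~\ref{sec:frame} states the results and Section~\ref{sec:W} introduces the functional. Sections~\ref{sec:flat} and~\ref{sec:parent} treat flat configurations. Section~\ref{sec:mean} returns to nondegenerate tetrahedra, Section~\ref{sec:fem} treats the finite element method, and Section~\ref{sec:future} lists what remains open.

\section{Geometric framework and main results}\label{sec:frame}
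\subsection{Partitions and element quality}
Let $\Omega\subset\mathbb R^3$ be a bounded polyhedral domain. A \emph{partition} $\mathcal T$ consists of finitely many nondegenerate tetrahedra that cover $\overline\Omega$ without overlapping. It is \emph{conforming} if it is face-to-face. We write $h_T$ for the diameter of $T$ and $|T|$ for its volume, and put
\[
 h(\mathcal T)=\max_{T\in\mathcal T}h_T,\qquad
 \vartheta(T)=\frac{|T|}{h_T^3},\qquad
 \bad(\mathcal T,\tau)=\frac1{|\Omega|}\sum_{T\in\mathcal T,\ \vartheta(T)<\tau}|T|.
\]
Shape regularity means a uniform positive lower bound for $\vartheta$; see~\cite{BKK} for equivalent conditions. A branch $T_0\supset T_1\supset\cdots$ of successive children \emph{degenerates} if $\vartheta(T_k)\to0$.

\subsection{The refinement algorithms}
An \emph{LE bisection} of $T=ABCD$ selects a longest edge, say $AB$, with midpoint $M$, and replaces $T$ by its children $T_A=AMCD$ and $T_B=BMCD$. Ties may be resolved arbitrarily throughout the paper. We consider the two algorithms studied in~\cite{K2}.

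\begin{definition}[Classical algorithm]
Given a partition $\mathcal G_0$, obtain $\mathcal G_{k+1}$ by one LE bisection of each element of $\mathcal G_k$.
\end{definition}

\begin{definition}[Conforming algorithm]
Given a conforming partition $\mathcal P_0$, obtain $\mathcal P_{m+1}$ by choosing a longest edge of the whole mesh $\mathcal P_m$ and bisecting it in all elements that contain it.
\end{definition}

The partitions $\mathcal P_m$ are conforming, and both $h(\mathcal G_k)$ and $h(\mathcal P_m)$ tend to zero~\cite[Propositions~1 and~3]{K2}. We write $\mathcal G_k(T_0)$ when $\mathcal G_0=\{T_0\}$. A constant is \emph{absolute} if it depends neither on the initial mesh nor on the choices among longest edges.

\subsection{Main results}
\begin{theorem}[Shape regularity in the mean]\label{thm:main}
There are absolute constants $c_0>0$ and $0<q<1$ such that, for every nondegenerate tetrahedron $T_0$ and every $k\ge0$,
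\begin{equation}\label{eq:main}
 2^{-k}\sum_{T\in\mathcal G_k(T_0)}\vartheta(T)^{-2/3}
 \le c_0\bigl(1+q^k\vartheta(T_0)^{-2/3}\bigr).
\end{equation}
Equivalently,
\begin{equation}\label{eq:stynes}
 2^{-k}\sum_{T\in\mathcal G_k(T_0)}h_T^2
 \le c_0\,2^{-2k/3}\bigl(|T_0|^{2/3}+q^kh_{T_0}^2\bigr).
\end{equation}
\end{theorem}

The rate in~\eqref{eq:stynes} is optimal, because $h_T^3\ge|T|=2^{-k}|T_0|$.

\begin{theorem}[Distribution of element quality]\label{thm:dist}
There are absolute constants $c_1>0$ and $s_0<3$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\vartheta_0=\min_{T\in\mathcal G_0}\vartheta(T)$. For all $k\ge0$ and $\tau>0$,
\[
 \bad(\mathcal G_k,\tau)\le c_0\bigl(1+q^k\vartheta_0^{-2/3}\bigr)\tau^{2/3}.
\]
\item[(b)] For every $\mathcal P_0$ there is $h_*>0$ such that $\bad(\mathcal P_m,\tau)\le c_1\tau^{2/3}$ for all $\tau>0$ whenever $h(\mathcal P_m)<h_*$.
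\item[(c)] In any LE bisection tree, the limit points of the degenerating branches form a set of Hausdorff dimension at most $s_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite element convergence]\label{thm:fem}
Let $\mathcal T$ be a conforming partition obtained from a fixed partition $\mathcal T_0$ by any finite sequence of LE bisections, and let $I_{\mathcal T}$ denote piecewise linear nodal interpolation. Then
\begin{equation}\label{eq:fem}
 \|f-I_{\mathcal T}f\|_{H^1(\Omega)}
 \le c(\mathcal T_0)\,h(\mathcal T)^{1/5}\,\|D^2f\|_{L^\infty(\Omega)}
 \qquad\text{for all }f\in C^2(\overline\Omega).
\end{equation}
For any bounded coercive bilinear form on $H^1_0(\Omega)$ and any right-hand side in $H^{-1}(\Omega)$, the Lagrange finite element solutions on such partitions converge in $H^1(\Omega)$ to the exact solution as $h(\mathcal T)\to0$.
\end{theorem}

\section{A size functional}\label{sec:W}
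A \emph{configuration} is a list of four points of $\mathbb R^3$, not all equal. It is \emph{flat} if the points are coplanar; collinear and coincident points are allowed. Edges, faces and LE bisection make sense for configurations. A configuration is \emph{marked} once the longest edge to be bisected has been chosen.

Write $[PQ]=|P-Q|^2$ and $a_+=\max(a,0)$. For a triangle $F$, let $\varphi(F)$ be the sum of its two smallest squared side lengths. Define
\begin{equation}\label{eq:W}
 W(T)=\sum_{F\text{ face of }T}\varphi(F)-\frac12h_T^2 .
\end{equation}
This function is continuous, homogeneous of degree two, and independent of the marking. For a marked configuration we abbreviate $W=W(T)$, $W_A=W(T_A)$, $W_B=W(T_B)$, and define the \emph{surplus}
\[
 S=S(T)=\tfrac54W-W_A-W_B .
\]

We normalize the marked edge by $A=-e$, $B=e$, $M=0$, where $|e|=1$, and set
\[
 u=|C|^2,\qquad v=|D|^2,\qquad w=[CD],\qquad x=C\cdot e,\qquad z=D\cdot e.
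\]
Then
\[
 [AC]=1+u+2x,\quad [BC]=1+u-2x,\quad [AD]=1+v+2z,\quad [BD]=1+v-2z .
\]
These four numbers and $w$ are at most $4$. In particular, $|x|,|z|\le1$. Put
\begin{equation}\label{eq:gamma}
 \gamma_C=\bigl(2|x|-\min(1,u)\bigr)_+=\bigl(\max(1,u)-\min([AC],[BC])\bigr)_+ ,
\end{equation}
and define $\gamma_D$ in the same way from $z$ and $v$. Finally, let
\[
 \gamma=\gamma_C+\gamma_D,\qquad
 E=\max\bigl\{\tfrac32(u-w),\tfrac12(w-u)\bigr\}\ge0,\qquad
 \kappa=[AD]-[AC].
\]

\begin{lemma}\label{lem:basic}
Every configuration satisfies $\frac12h_T^2\le W\le\frac{15}2h_T^2$. In the above normalization, for either naming of $A,B$ and either naming of $C,D$,
\begin{align}
 W&\ge4u+4v+2w-2,\label{eq:Wlow}\\
 S&\ge\gamma+E-v+\tfrac14\kappa_+.\label{eq:S}
\end{align}
\end{lemma}
\begin{proof}
Let $g$ be the sum of the squared diameters of $ACD$ and $BCD$. We have $\varphi(ABC)=2+2u$, $\varphi(ABD)=2+2v$, and $\varphi(ACD)+\varphi(BCD)=4+2u+2v+2w-g$. Hence
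\begin{equation}\label{eq:Wformula}
 W=2+2u+2v+\varphi(ACD)+\varphi(BCD)=6+4u+4v+2w-g.
\end{equation}
This gives $W\ge2=h_T^2/2$ and, since $g\le8$, also~\eqref{eq:Wlow}. The upper bound for $W$ is immediate from~\eqref{eq:W}.

The eight faces of the children are the halves of $ABC$ and $ABD$, two copies of $MCD$, and $ACD$, $BCD$. Since $\varphi(AMC)=1+u-(\max(1,u)-[AC])_+$, we have
\[
 \varphi(AMC)+\varphi(BMC)\le2+2u-\gamma_C,
\]
and similarly for $D$. Also $\varphi(MCD)\le u+v+w-\max(u,w)$ and $h_{T_A}^2+h_{T_B}^2\ge g$. Therefore
\[
 W_A+W_B\le8+6u+6v+4w-2\max(u,w)-\gamma-\tfrac32g,
\]
and so
\[
 S\ge\gamma+2\max(u,w)-u-v-\tfrac32w+\tfrac14g-\tfrac12 .
\]
Now insert $g\ge\max([AC],[AD])+[BC]=2+2u+\kappa_+$.
\end{proof}

\begin{lemma}\label{lem:crude}
For every marked configuration, the number $\mu=(-S)_+$ satisfies
\[
 \mu\le\tfrac19W,\qquad \max(W_A,W_B)\le\tfrac45W-\tfrac25\mu .
\]
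\end{lemma}
\begin{proof}
Assume $u\ge v$. By~\eqref{eq:S} and~\eqref{eq:gamma}, $\mu$ is at most each of $u$, $v$, $[AC]$, $[BC]$, $[AD]$, $[BD]$. Since $E\ge u-w$, also $\mu\le w$. Thus~\eqref{eq:Wformula} gives $W\ge8\mu+2$, and~\eqref{eq:Wlow} gives $W\ge10\mu-2$. Averaging, we get $W\ge9\mu$.

Let $a\le4$ be the squared diameter of $ACD$. Then $W_A\le2+2u+2v+\varphi(ACD)-a/2$, so
\[
 4W-5W_A\ge4\varphi(BCD)+\tfrac52a-(2+2u+2v)-\varphi(ACD).
\]
Here $2+2u+2v=[AC]+[AD]+[BC]+[BD]-2\le2a+[BC]+[BD]-2$, and $\varphi(ACD)\le a+w$. The triangle inequality gives $[BC]+[BD]+w\le3\varphi(BCD)$. Consequently,
\[
 4W-5W_A\ge\varphi(BCD)+2-a/2\ge2\mu .
\]
The same argument applies to $W_B$.
\end{proof}

\section{Flat configurations with a deficit}\label{sec:flat}
Under a shape-regular bisection process, the sum of $W$ over level $k$ grows like $2^{k/3}$. We shall prove that for flat configurations it is $O(\Lambda^k)$, where
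\[
 \Lambda=\frac{151}{120},\qquad \Lambda^3=\frac{3442951}{1728000}<2 .
\]
The corresponding one-step inequality is false: four consecutive vertices of a regular hexagon of side $1$ have $W=10$ and $W_A+W_B=13$. We therefore introduce the \emph{deficit}
\[
 d=d(T)=(W_A+W_B-\Lambda W)_+=\bigl(-S-\tfrac1{120}W\bigr)_+ .
\]
This section describes the flat configurations with a positive deficit. The next one shows that such a deficit is always covered by the surplus of the parent.

\begin{proposition}\label{prop:shape}
Let $T$ be a flat marked configuration with $d>0$. Then its points are the consecutive vertices $P_1,P_2,P_3,P_4$ of a strictly convex quadrilateral, with marked edge $P_1P_4$. Write $[ij]=[P_iP_j]$ and
\[
 \kappa_1=[24]-[34],\qquad \kappa_2=[13]-[12].
\]
Then $\kappa_1,\kappa_2\ge0$, and
\begin{enumerate}
\item[(i)] $\kappa_1+\frac12\kappa_2-[23]\ge2d$ and $\kappa_2+\frac12\kappa_1-[23]\ge2d$;
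\item[(ii)] $\frac32\kappa_1-[23]\ge2d$ if $[12]\ge\frac14[14]$, and $\frac32\kappa_2-[23]\ge2d$ if $[34]\ge\frac14[14]$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. Take planar coordinates with $e=(1,0)$, $C=(x,y)$, $D=(z,t)$, and name the points so that $u\ge v$. Put
\[
 p=C\cdot D,\qquad \omega=(u-w)_+,\qquad \nu=\min(1,v).
\]
Note that $u-w=2p-v$ and $E\ge\frac32\omega$. By~\eqref{eq:S}, the hypothesis $d>0$ gives
\begin{equation}\label{eq:bad}
 \gamma+E+\tfrac14\kappa_++\tfrac1{120}W+d\le v .
\end{equation}
In particular,
\begin{equation}\label{eq:bad0}
 \gamma+\tfrac32\omega<v,\qquad \gamma<p+\tfrac12v .
\end{equation}

\subsection{Convex position}
Suppose that $yt\le0$. Set $s=\gamma_C/\nu$ and $s'=\gamma_D/\nu$. Both numbers lie in $[0,1]$: this follows from $\gamma<v$ if $v\le1$, and from $|x|,|z|\le1$ if $v\ge1$. By~\eqref{eq:gamma},
\[
 |x|\le\tfrac12\bigl(\min(1,u)+\nu s\bigr)\le\tfrac12(1+s),\qquad |z|\le\tfrac12\nu(1+s').
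\]
For fixed $\nu$ and $s$, the function $u\mapsto u-\frac14(\min(1,u)+\nu s)^2$ is nondecreasing. Since $u\ge v$ and $\nu\le1$, it follows that
\[
 y^2\ge v-\tfrac14\nu(1+s)^2\ge v-\nu+\tfrac34\nu(1-s)^2 .
\]
The same bound holds for $t^2$ with $s'$ in place of $s$. By the Cauchy--Schwarz inequality, $|yt|\ge v-\nu+\frac34\nu(1-s)(1-s')$. Hence
\[
 p\le|xz|-|yt|\le\nu\bigl(s+s'-\tfrac12-\tfrac12ss'\bigr)-(v-\nu)\le\gamma-\tfrac12v,
\]
contrary to~\eqref{eq:bad0}. After a reflection, we therefore have $y,t>0$.

From~\eqref{eq:gamma} and~\eqref{eq:bad0} we also get
\begin{equation}\label{eq:exposed}
 |x|<u,\qquad |z|<v,\qquad p<v\le u .
\end{equation}
Thus, among the four points, $C$ is the only maximizer of $X\mapsto C\cdot X$, and $D$ is the only maximizer of $X\mapsto D\cdot X$. The convex hull is therefore a strictly convex quadrilateral with side $AB$. Its upper boundary is a graph over $[-1,1]$. Exchanging $A$ and $B$ if necessary, we may assume that
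\[
 \Delta:=z-x>0,\qquad (P_1,P_2,P_3,P_4)=(B,D,C,A).
\]

\subsection{Reduction to one inequality}
With this labeling, $[23]=w$ and
\[
 \kappa_1=\kappa=2\Delta+v-u,\qquad \kappa_2=\kappa+2(u-v)\ge\kappa_1 .
\]
Put $b=[BD]=1+v-2z$ and
\[
 L=\begin{cases}\frac32\kappa-w,&b\ge1,\\[2pt] \frac32\kappa+u-v-w,&b<1.\end{cases}
\]
It suffices to prove that $L\ge2d$. Indeed, (i) and (ii) then follow from $\kappa_1+\frac12\kappa_2=\frac32\kappa+u-v$ and $\kappa_2\ge\kappa_1$. Moreover, $\kappa>0$ then follows from $u-w<v$.

Suppose instead that $L<2d$. Insert $d>L/2$ in~\eqref{eq:bad} and use the identity $E-w/2=2\omega-u/2$. This yields
\begin{align}
 \gamma+2\omega+2\Delta&<\tfrac32u&&\text{in all cases},\label{eq:contra}\\
 \gamma+2\omega+\kappa&<\tfrac32v&&\text{if }b<1.\label{eq:contra2}
\end{align}
Let $\eta=y-t$. Flatness gives $w=\Delta^2+\eta^2$ and $v-p=z\Delta-t\eta$. Since $2p-v=u-w\le\omega$, we obtain
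\begin{equation}\label{eq:flat}
 \eta^2\ge u-\omega-\Delta^2,\qquad t\eta\le z\Delta-\tfrac12(v-\omega).
\end{equation}
We derive a contradiction in each of three cases.

\subsection{The case \texorpdfstring{$\eta\le0$}{eta <= 0}}
Here $\eta^2\le t^2-y^2\le x^2-z^2$, because $v\le u$. Hence
\[
 w\le\Delta^2+x^2-z^2=-2x\Delta\le(1+\gamma_C)\Delta .
\]
Using $\omega\ge u-w$ in~\eqref{eq:contra}, we find $u/2<(2\Delta-1)\gamma_C$. Both factors on the right are therefore positive, and by~\eqref{eq:contra} their sum is less than $\frac32u-1$. It follows that $u>\frac23$ and $2u<(\frac32u-1)^2$. The last inequality reads $(9u-2)(u-2)>0$, so $u>2$. But $\gamma_C>0$ now gives $2|x|>1$, and so $1+u+2|x|>4$, which is impossible.

\subsection{The case \texorpdfstring{$\eta>0$, $b\ge1$}{eta > 0, b >= 1}}
By~\eqref{eq:flat} and $\omega<v$, we have $z>0$. The inequality $b\ge1$ says that $z\le v/2$. Together with $[AD]\le4$, this gives $z\le\frac34$. Thus $t^2=v-z^2\ge\frac58v$.

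Put $\xi=(\Delta-1)_+$. By~\eqref{eq:gamma}, $\gamma\ge2\xi$. Eliminating $\omega$ between~\eqref{eq:contra} and~\eqref{eq:flat}, we get
\[
 \eta^2>\tfrac14u+\Delta(1-\Delta)+\tfrac12\gamma\ge\tfrac14u-\xi^2 .
\]
If $\xi>0$, then~\eqref{eq:contra} gives $2+4\xi<\frac32u$, while $[BC]\le4$ gives $u\le3-2(\Delta-z)\le\frac52-2\xi$. These inequalities imply $\xi<\frac14$, and then $u>8\xi$. So $\xi^2\le u/32$ in every case. Hence $\eta^2>\frac7{32}v$ and
\[
 t\eta>\tfrac{\sqrt{35}}{16}\,v>0.36\,v .
\]
On the other hand, $z\Delta\le v/2+z\xi$, and $\omega/2<(v-2\xi)/3$ by~\eqref{eq:bad0}. Also $z-\frac23\le z/9\le v/18$. Thus~\eqref{eq:flat} gives the contradiction
\[
 t\eta\le\tfrac13v+\xi\bigl(z-\tfrac23\bigr)\le\tfrac13v+\tfrac1{72}v<0.35\,v .
\]

\subsection{The case \texorpdfstring{$\eta>0$, $b<1$}{eta > 0, b < 1}}
Now $2z>v$, so $\gamma_D=2z-\nu$. Put
\[
 \varepsilon=1-\nu,\qquad j=\kappa+2\omega+\varepsilon .
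\]
Then $v-\gamma_D=b-\varepsilon$.

\emph{Two bounds for $j$.} Inequality~\eqref{eq:contra2} and $[AD]=2+2v-b\le4$ give
\begin{equation}\label{eq:j1}
 j<b+\tfrac12v\le\tfrac12+\tfrac54b .
\end{equation}
Next, $2\Delta\ge2z\Delta>v-\omega$ by~\eqref{eq:flat}. Using this, $w\ge u-\omega$ and $u=2\Delta+v-\kappa$ in~\eqref{eq:Wlow}, we find
\[
 W\ge12\Delta+10v-6\kappa-2\omega-2\ge14-16\varepsilon-8\omega-6\kappa_+ .
\]
Therefore~\eqref{eq:bad} gives
\[
 b>\varepsilon+\tfrac32\omega+\tfrac14\kappa_++\tfrac1{120}W
 \ge\tfrac7{60}+\tfrac15(\kappa_++2\omega+\varepsilon).
\]
Thus $b>\frac7{60}$ and $j<5b-\frac7{12}$.

\emph{An auxiliary function.} Define $K$ and $\sigma$ by a row of the following table whose range contains $b$, and put
\[
 G(b)=b\,(2-K-\sigma^2)-\bigl(\tfrac12+\sigma\bigr)\bigl(\tfrac12(1-b)+\sigma\bigr).
\]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
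\toprule
range of $b$&$K$&$\sigma$&$G$ at the left end&$G$ at the right end\\
\midrule
$[\frac7{60},\frac{13}{45}]$&$5b-\frac7{12}$&$K/6$&$0.0125$&$0.00189\ldots$\\
$[\frac{13}{45},1]$&$\frac12+\frac54b$&$(2+b)/16$&$0.00246\ldots$&$0.08593\ldots$\\
\bottomrule
\end{tabular}
\end{center}
On each range, $G$ is a concave quadratic minus the convex function $b\sigma^2$. It is therefore concave, and so positive throughout the range. In both rows,
\[
 j<K\le\tfrac74,\qquad 0\le\sigma\le\tfrac3{16},\qquad K-b\le4\sigma .
\]

\emph{Reduction to two endpoints.} Consider
\[
 Y(\lambda)=z\lambda-\tfrac12(v-\omega),\qquad
 R(\lambda)=t^2\bigl(\lambda(2-\lambda)+1-j+\omega\bigr)-Y(\lambda)^2 .
\]
By~\eqref{eq:flat}, $0<t\eta\le Y(\Delta)$ and
\[
 \eta^2\ge\Delta(2-\Delta)+v-\kappa-\omega\ge\Delta(2-\Delta)+1-j+\omega .
\]
Hence $R(\Delta)\le0$. From $Y(\Delta)>0$ and $[BC]=b+4\Delta-\kappa\le4$, we also have
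\[
 \lambda_0:=\frac{v-\omega}{2z}<\Delta<\lambda_1:=1+\sigma-\frac\omega2 .
\]
Since $R$ is concave, it suffices for a contradiction to show that $R(\lambda_0)>0$ and $R(\lambda_1)>0$.

\emph{The left endpoint.} We have $Y(\lambda_0)=0$ and $0<\lambda_0<1$. Thus $\lambda_0(2-\lambda_0)\ge\lambda_0\ge(v-\omega)/2$. By~\eqref{eq:j1}, $1-j>-v/2$. Therefore $R(\lambda_0)>0$.

\emph{The right endpoint.} By~\eqref{eq:bad0}, $\frac32\omega<v-\gamma_D\le\min\{b,2(v-z)\}$. In particular $\omega<\frac23$, and so
\begin{equation}\label{eq:right1}
 \lambda_1(2-\lambda_1)+1-j+\omega>2-K-\sigma^2+\omega-\tfrac14\omega^2
 \ge2-K-\sigma^2+\tfrac56\omega .
\end{equation}
Write $Y(\lambda_1)=Y_0+\frac12(1-z)\omega$, where $Y_0=\frac12(1-b)+z\sigma>0$. Since $z<v$ by~\eqref{eq:exposed}, we have $1-b<z\le1$. It follows that
\[
 Y_0\le z\bigl(\tfrac12+\sigma\bigr)\le\tfrac{11}{16}z,\qquad
 Y_0\le\tfrac12(1-b)+\sigma,\qquad
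 t^2=b-(1-z)^2\ge bz .
\]
Using $\omega/4\le(v-z)/3$ and $t^2=z(1-z)+(v-z)$, we get
\begin{equation}\label{eq:right2}
 Y(\lambda_1)^2-Y_0^2\le\omega\bigl((1-z)Y_0+\tfrac14\omega\bigr)\le\tfrac{11}{16}\,\omega t^2 .
\end{equation}
Finally, \eqref{eq:right1} and~\eqref{eq:right2} give
\[
 R(\lambda_1)\ge t^2(2-K-\sigma^2)-Y_0^2\ge z\,G(b)>0 .
\]
This completes the proof of Proposition~\ref{prop:shape}.\qed

\section{The parent covers the deficit}\label{sec:parent}
\begin{proposition}\label{prop:parent}
Let $T$ be a flat marked configuration, and let $T'$ be one of its children, with any marking. If $d(T')>0$, then $S(T)\ge2d(T')$.
\end{proposition}
\begin{proof}
Normalize $T$ as in Section~\ref{sec:W}, with $T'=AMCD$. Label the vertices of $T'$ by $P_1,\dots,P_4$ according to Proposition~\ref{prop:shape}. In this proof $[ij]$, $\kappa_1$ and $\kappa_2$ refer to $T'$, and the notation of Section~\ref{sec:W} refers to $T$.

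Proposition~\ref{prop:shape} is invariant under reversal of the labels, so we may assume that $M\in\{P_1,P_2\}$. There are then six possibilities for the pair $(M,A)$, and the two remaining vertices may be named $C,D$ in either order. We use $S(T)\ge\gamma+(E-v)$, together with
\[
 \gamma_C\ge\max([MA],[MC])-[AC],\qquad \gamma_D\ge\max([MA],[MD])-[AD],
\]
and the fact that $E$ is at least each of $\frac32(u-w)$, $u-w$, $0$, $\frac12(w-u)$. Since $[14]\ge[24]$, five of the possibilities give the following lower bounds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\toprule
$(M,A,C,D)$&for $\gamma$&for $E-v$&for $S(T)$\\
\midrule
$(P_2,P_1,P_4,P_3)$&$0$&$\frac32\kappa_1-[23]$&$\frac32\kappa_1-[23]$\\
$(P_1,P_2,P_4,P_3)$&$[13]-[23]$&$\frac32\kappa_1-[13]$&$\frac32\kappa_1-[23]$\\
$(P_2,P_4,P_1,P_3)$&$\kappa_1$&$\frac12\kappa_2-[23]$&$\kappa_1+\frac12\kappa_2-[23]$\\
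$(P_1,P_4,P_3,P_2)$&$\kappa_1$&$\kappa_2-[23]$&$\kappa_1+\kappa_2-[23]$\\
$(P_1,P_3,P_4,P_2)$&$\kappa_1+[13]-[23]$&$-[12]$&$\kappa_1+\kappa_2-[23]$\\
\bottomrule
\end{tabular}
\end{center}
In the first two rows $[12]=[MA]=1\ge[14]/4$, so Proposition~\ref{prop:shape}(ii) applies. In the other three rows we use part~(i) and $\kappa_2\ge0$.

It remains to treat $(M,A,C,D)=(P_2,P_3,P_4,P_1)$. We first show that $\gamma_D\ge v$. The diagonals $AD$ and $MC$ of $T'$ cross at a point $X$ interior to both. Since $M=0$ and $B=-A$, this implies $D=\alpha B+\beta C$ with $\alpha,\beta>0$. The affine function $\ell(P)=[PC]-[PA]$ satisfies
\[
 \ell(A)>0,\qquad \ell(C)<0,\qquad \ell(D)\ge0,\qquad \ell(B)\le0 .
\]
The last two inequalities hold because $CD$ is longest in $T'$ and $AB$ is longest in $T$. Hence $\ell(X)>0$, and therefore $\ell(M)>0$. From
\[
 0\le\ell(D)=\alpha\ell(B)+\beta\ell(C)+(1-\alpha-\beta)\ell(M)
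\]
we conclude that $\alpha+\beta<1$. Since $w\ge u$, we have $C\cdot D\le v/2$. Then $v=\alpha z+\beta\,C\cdot D$ gives $\alpha z\ge(1-\beta/2)v>\alpha v$. Thus $\gamma_D\ge2z-v>v$.

Furthermore, $\gamma_C\ge u-[AC]=\kappa_1\ge0$, and $[BC]=2+u+\kappa_1\le4$ gives $u\le2$. Also $w\ge[13]\ge\kappa_2$ and $[23]=1$. By part~(i),
\[
 S(T)\ge\kappa_1+\tfrac12(w-u)\ge\kappa_1+\tfrac12\kappa_2-[23]\ge2d(T').\qedhere
\]
\end{proof}

\begin{proposition}[Contraction of flat configurations]\label{prop:contraction}
Let $(r,\rho)=(1,\Lambda)$ or $(r,\rho)=(\frac{17}{10},0.995)$. For every flat configuration $T$ and every $n\ge0$,
\[
 \sum_{T'\in\mathcal G_n(T)}W(T')^r\le2^r\rho^{\,n}\,W(T)^r,
\]
where the $2^n$ descendants are counted with multiplicity.
\end{proposition}
\begin{proof}
For a marked configuration put $V=W+d/\Lambda$. Lemma~\ref{lem:crude} gives $d\le W/9$, so $W\le V\le1.09\,W$. Let $V_A,V_B$ be the values of $V$ at the children of a flat configuration, with arbitrary markings. We claim that
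\begin{equation}\label{eq:V}
 V_A+V_B\le\Lambda V .
\end{equation}
If neither child has a positive deficit, then $V_A+V_B=W_A+W_B\le\Lambda W+d=\Lambda V$. Otherwise, Proposition~\ref{prop:parent} shows that the two deficits have sum at most $S$. In that case $V_A+V_B\le W_A+W_B+S=\frac54W\le\Lambda V$. This proves~\eqref{eq:V}, and iteration gives the assertion for $r=1$.

By Lemma~\ref{lem:crude}, we also have $V_A,V_B\le1.09\cdot\frac45W\le\frac78V$. For $r=\frac{17}{10}$, convexity and~\eqref{eq:V} then give
\[
 V_A^r+V_B^r\le\Bigl(\bigl(\tfrac78\bigr)^r+\bigl(\tfrac{23}{60}\bigr)^r\Bigr)V^r\le0.995\,V^r,
\]
and we iterate again.
\end{proof}

The second pair $(r,\rho)$ is needed only for the element count in Section~\ref{sec:count}.

\section{From flat configurations to tetrahedra}\label{sec:mean}
\subsection{The drift inequality}
\begin{proposition}\label{prop:drift}
Let $(r,\bar\rho)=(1,2^{1/3})$ or $(r,\bar\rho)=(\frac{17}{10},1)$. There are absolute constants $n\in\mathbb N$ and $c_2>0$ such that every nondegenerate tetrahedron $T$ satisfies
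\begin{equation}\label{eq:drift}
 \sum_{T'\in\mathcal G_n(T)}W(T')^r\le\tfrac12\bar\rho^{\,n}\,W(T)^r+c_2|T|^{2r/3}.
\end{equation}
\end{proposition}
\begin{proof}
The corresponding number $\rho$ in Proposition~\ref{prop:contraction} is smaller than $\bar\rho$. Fix $n$ with $2^r\rho^n<\frac12\bar\rho^{\,n}$, and suppose that no $c_2$ works. By scaling, there are tetrahedra $T^{(i)}$ of diameter $1$, with a vertex at the origin, and $n$-level refinements of them that violate~\eqref{eq:drift} with $c_2=i$. The left side is bounded independently of $i$, so $|T^{(i)}|\to0$.

Label the vertices, and give each midpoint the label of the vertex it replaces. There are only finitely many ways to choose a labeled edge at every node of a binary tree of depth $n$. After passing to a subsequence, these choices do not depend on $i$, and $T^{(i)}$ converges to a flat configuration $T$ of diameter $1$. The corresponding descendants converge as well. Each chosen edge is still longest in the limit, possibly with ties, so the limit is an LE refinement of $T$. By continuity of $W$, it satisfies
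\[
 \sum_{T'\in\mathcal G_n(T)}W(T')^r\ge\tfrac12\bar\rho^{\,n}W(T)^r>2^r\rho^nW(T)^r .
\]
This contradicts Proposition~\ref{prop:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\psi(T)=W(T)/|T|^{2/3}$. By Lemma~\ref{lem:basic}, $\frac12\vartheta^{-2/3}\le\psi\le\frac{15}2\vartheta^{-2/3}$. Each bisection halves the volume, so~\eqref{eq:drift} with $r=1$ implies
\begin{equation}\label{eq:psi}
 2^{-n}\sum_{T'\in\mathcal G_n(T)}\psi(T')\le\tfrac12\psi(T)+c_2 .
\end{equation}
Let $\Psi_k$ be the average of $\psi$ over $\mathcal G_k(T_0)$. Then $\Psi_{k+n}\le\frac12\Psi_k+c_2$. By Lemma~\ref{lem:crude}, also $\Psi_{k+1}\le2\Psi_k$. Hence
\[
 \Psi_k\le2c_2+2^{n+1}2^{-k/n}\psi(T_0),
\]
which proves~\eqref{eq:main} with $q=2^{-1/n}$.
\end{proof}

\subsection{The volume occupied by poor elements}
\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(a) Apply Markov's inequality to~\eqref{eq:main} in each initial element.

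(b) We may assume that $\tau\le1$. Write $h=h(\mathcal P_m)$, and choose $h_*$ smaller than the diameter of every initial element. Each $T\in\mathcal P_m$ then has a parent. The bisected edge of that parent was globally longest when it was chosen, so its length is at least $h$. Hence $h/2\le h_T\le h$.

Fix $T_0\in\mathcal P_0$ and extend its finite refinement tree to a complete LE bisection tree. Let $k\ge0$ be the least integer with $2^{-k}|T_0|<\tau h^3$. Then $k>\log_2(|T_0|/h_*^3)$. By decreasing $h_*$, independently of $\tau$, we can ensure that $q^k\vartheta(T_0)^{-2/3}\le1$.

An element $T\subset T_0$ of $\mathcal P_m$ with $\vartheta(T)<\tau$ has volume less than $\tau h^3$, and therefore has depth at least $k$. Its ancestor at level $k$ has diameter at least $h/2$. By~\eqref{eq:stynes}, the fraction of $T_0$ occupied by such ancestors is at most
\[
 4h^{-2}\cdot2c_0\bigl(2^{-k}|T_0|\bigr)^{2/3}\le8c_0\tau^{2/3}.
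\]
Summation over $T_0$ proves (b).

(c) Take $n$ and $c_2$ from~\eqref{eq:psi}, and fix $i\ge0$. For $l\ge i$, let $\mathcal A_l$ be the set of elements at level $ln$ such that $\psi>4c_2$ at each of the levels $in,(i+1)n,\dots,ln$ of their branch. When $\psi(T)>4c_2$, the right side of~\eqref{eq:psi} is at most $\frac34\psi(T)$. Hence
\[
 4c_2\sum_{T\in\mathcal A_l}|T|\le\sum_{T\in\mathcal A_l}|T|\,\psi(T)=O\bigl((3/4)^l\bigr).
\]
An element at level $ln$ has surface area at most $2h_{T_0}^2$. Its inradius is therefore at least $\delta_l=c\,2^{-ln}$, with $c=c(T_0)>0$. Its $\delta_l$-neighborhood lies in a homothetic copy with ratio $2$, so a packing argument covers it by $O(|T|\delta_l^{-3})$ balls of radius $2\delta_l$.

Thus the set $N_i=\bigcap_{l\ge i}\bigcup_{T\in\mathcal A_l}T$ is covered, for each $l\ge i$, by $O((3/4)^l\delta_l^{-3})$ balls of radius $2\delta_l$. Its Hausdorff dimension is at most
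\[
 s_0=3-\frac{\log_2(4/3)}n<3 .
\]
The limit point of every degenerating branch lies in the countable union $\bigcup_iN_i$.
\end{proof}

\begin{remark}
A power of $\tau$ is the correct form of the bound in Theorem~\ref{thm:dist}(a). At level $2l$, the branch in~\cite[Section~4]{K2} has an element with $\vartheta\asymp2^{-l/2}$ and volume fraction $4^{-l}$. For that initial tetrahedron and those edge choices, $\sup_k\bad(\mathcal G_k,\tau)\ge c\tau^4$ for small $\tau$.
\end{remark}

\begin{remark}
By~\eqref{eq:stynes} and the Borel--Cantelli lemma, for almost every point of $T_0$ the level-$k$ element containing it has diameter at most $k\,2^{-k/3}$ for all large $k$. So the exponential rate suggested by Stynes is the exact rate along almost every branch.
\end{remark}

\subsection{The number of elements}\label{sec:count}
Kearfott's diameter estimate bounds the size of the conforming meshes by $O(h^{-14.46})$. The drift inequality gives an exponent much closer to the lower bound $3$.

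\begin{proposition}\label{prop:count}
The conforming algorithm satisfies $\#\mathcal P_m\le c(\mathcal P_0)\,h(\mathcal P_m)^{-17/5}$.
\end{proposition}
\begin{proof}
Complete the refinement tree of an initial element $T_0$, and let $Z_k$ be the sum of $W^{17/10}$ over level $k$. By~\eqref{eq:drift},
\[
 Z_{k+n}\le\tfrac12Z_k+c_2\,2^{-2k/15}|T_0|^{17/15}.
\]
Hence the sum of $h_T^{17/5}$ over the entire tree is bounded in terms of $T_0$ alone. Every tetrahedron bisected on the way to $\mathcal P_m$ has diameter at least $h(\mathcal P_m)$, and each such bisection adds one element.
\end{proof}

\section{Convergence of the finite element method}\label{sec:fem}
This section uses only the estimates of Section~\ref{sec:W}.

\begin{proposition}\label{prop:monotone}
The quantity $\sum_{T\in\mathcal T}W(T)^{19/5}/|T|$ does not increase under an LE bisection of any element of a partition $\mathcal T$.
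\end{proposition}
\begin{proof}
Put $a=W_A/W$, $a'=W_B/W$ and $\zeta=(-S)_+/W$. We must show that $a^{19/5}+(a')^{19/5}\le\frac12$. By Lemma~\ref{lem:crude},
\[
 0\le\zeta\le\tfrac19,\qquad a+a'\le\tfrac54+\zeta,\qquad \max(a,a')\le\tfrac45-\tfrac25\zeta .
\]
By convexity,
\[
 a^{19/5}+(a')^{19/5}\le\bigl(\tfrac45-\tfrac25\zeta\bigr)^{19/5}+\bigl(\tfrac9{20}+\tfrac75\zeta\bigr)^{19/5}.
\]
The right side is convex in $\zeta$. It equals $0.476\ldots$ at $\zeta=0$ and $0.493\ldots$ at $\zeta=\frac19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fem}]
We may assume that $\|D^2f\|_{L^\infty}\le1$. On an element $T$, the difference between $f$ and its linear Taylor polynomial at a vertex is $O(h_T^2)$, and the gradient of this difference is $O(h_T)$. The barycentric coordinate vanishing on a face $F$ has a gradient of length $|F|/(3|T|)\le h_T^2/(6|T|)$. Since interpolation reproduces linear functions and $|T|\le h_T^3$, it follows that
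\[
 |f-I_{\mathcal T}f|\le c\,h_T^2,\qquad |\nabla(f-I_{\mathcal T}f)|\le c\,h_T^4/|T|\qquad\text{on }T,
\]
with an absolute constant $c$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:monotone},
\[
 \|\nabla(f-I_{\mathcal T}f)\|_{L^2(\Omega)}^2
 \le c^2\sum_{T\in\mathcal T}\frac{h_T^8}{|T|}
 \le c^2\,h(\mathcal T)^{2/5}\sum_{T\in\mathcal T_0}\frac{(2W(T))^{19/5}}{|T|}.
\]
Conformity ensures that $I_{\mathcal T}f\in H^1(\Omega)$, so~\eqref{eq:fem} follows.

If $f\in C_0^\infty(\Omega)$, then $I_{\mathcal T}f$ belongs to the Lagrange subspace of $H_0^1(\Omega)$ of any degree at least one. Such functions $f$ are dense in $H_0^1(\Omega)$. Hence the best approximation error of the exact solution tends to zero, and C\'ea's lemma~\cite{Ciarlet} completes the proof.
\end{proof}

\paragraph{Practical implication.}
The counterexamples in~\cite{K1,K2,AKS} show that a uniform bound for the worst element requires a modification of the longest-edge rule. Convergence of the finite element method does not. Theorem~\ref{thm:fem} allows any order of bisections, so it also covers local refinement with longest-edge closure whenever the mesh size tends to zero. Theorem~\ref{thm:dist}(a) explains the improvement of distorted meshes seen in experiments: after $O(\log(1/\vartheta_0))$ levels, and at every later level, at least $99$ percent of the volume consists of elements whose quality exceeds an absolute positive constant.

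\section{Future research}\label{sec:future}
\subsection{Sharp exponents}
The constants $c_0$ and $q$ come from a compactness argument, and we have not computed them. The rate in~\eqref{eq:stynes} is optimal, but we do not claim this for the exponents $2/3$, $1/5$ and $17/5$ in Theorems~\ref{thm:dist} and~\ref{thm:fem} and Proposition~\ref{prop:count}. In particular, we have not proved that $\#\mathcal P_m=O(h^{-3})$, or that the interpolation error is $O(h)$.

\subsection{Limiting distributions}
Theorem~\ref{thm:main} shows that the distributions of shapes at successive levels form a tight family. All their weak limit points are therefore probability measures on nondegenerate shapes, with a universal moment bound. It remains to identify these measures, and to decide whether they are carried by finite orbits, as they are in the plane~\cite{Stynes,KS}.

\end{document}
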